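\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\iO}{\int_{\Omega}}
\newcommand{\iOT}{\int_{\Omega_T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of the improved duality estimate
  for reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of the improved duality
  estimate of Ca\~nizo, Desvillettes and Fellner, under their
  hypothesis and with a smaller constant. It quotes no maximal
  regularity theorem, and uses neither interpolation nor a dual
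  problem with rough coefficients. The parabolic regularity that is
  needed comes from an energy estimate and from convexity along the
  heat flow. We also give a short direct proof of their principal
  application, boundedness and exponential convergence for the four
  species system, which works in every dimension and for all positive
  diffusion rates.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the linear estimate behind many results on
reaction-diffusion systems
\begin{equation}\label{eq:rd}
  \pa_t a_i - d_i\,\Delta a_i = f_i(a_1,\dots,a_n)
  \quad\text{in } \Omega, \qquad
  \nabla a_i\cdot\nu = 0 \quad\text{on } \pa\Omega .
\end{equation}
Here the $a_i\ge0$ are concentrations and the $d_i>0$ are diffusion
rates. If the reaction conserves a mass $u=\sum_i\gamma_i a_i$, with
$\gamma_i>0$, then
\begin{equation}\label{eq:u}
  \pa_t u - \Delta(Mu) = 0, \qquad u(0,\cdot)=u_0,
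\end{equation}
with no flux through the boundary. The coefficient $M=M(t,x)$ is an
average of the $d_i$, and only its bounds are known.

Throughout, $\Omega\subset\R^N$ is a bounded domain of class
$C^{2+\alpha}$ with outer normal $\nu$. We write
$\Omega_T=[0,T]\times\Omega$, $\|\cdot\|_p$ for the norm of
$L^p(\Omega_T)$, $p'=p/(p-1)$, and $\bar g$ for the mean of $g$ on
$\Omega$. The domain of the Neumann Laplacian in $L^2(\Omega)$ is
denoted by $H^2_\nu$. A \emph{weak solution} of the Neumann problem
for \eqref{eq:u} is a function $u\in L^2(\Omega_T)$, of any sign, such
that
\begin{equation}\label{eq:weak}
  \iOT u\,(\pa_t v + M\Delta v) = -\iO u_0\, v(0)
\end{equation}
for all $v\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2_\nu)$ with
$v(T)=0$. Nonnegative solutions which are merely integrable are
covered in Remark~\ref{rem:L1}.

For $m>0$ and $q\in\,]1,2]$, let $C_{m,q}$ be the least constant such
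that $\|\Delta v\|_q\le C_{m,q}\|f\|_q$ whenever $f\in L^q(\Omega_T)$
and
\begin{equation}\label{eq:back}
  \pa_t v + m\,\Delta v = f \ \text{ on } \Omega_T, \qquad
  v(T)=0, \qquad \nabla v\cdot\nu=0 \ \text{ on } \pa\Omega .
\end{equation}
One may equally take the least constant valid for all $T$; nothing
below changes. The following statement contains the main result of
Ca\~nizo, Desvillettes and Fellner \cite[Proposition~1.1]{CDF}.

\begin{prp}\label{prp:main}
  Let $T>0$, $p\in\,]2,+\infty[$ and $u_0\in L^p(\Omega)$. Let $M$ be
  measurable, with $a\le M\le b$ on $\Omega_T$ for some
  $0<a<b<+\infty$, and set $m=\frac{a+b}2$. If
  \begin{equation}\label{eq:cond}
    \theta := C_{m,p'}\,\frac{b-a}{2} < 1,
  \end{equation}
  then every weak solution of \eqref{eq:u} lies in $L^p(\Omega_T)$ and
  \begin{equation}\label{eq:main}
    \|u\|_p \le \frac{T^{1/p}}{1-\theta}\,\|u_0\|_{L^p(\Omega)} .
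  \end{equation}
  Moreover, whatever $T$, $\Omega$ and $N$,
  \begin{equation}\label{eq:C}
    C_{m,p'} \le \frac{\sqrt{(p-1)(2p-3)}}{m}
    \qquad\text{for all } m>0,\ p\in[2,+\infty[ .
  \end{equation}
  In particular $C_{m,2}\le 1/m$, and \eqref{eq:cond} holds as soon as
  $2<p<2+\frac{4a}{3(b-a)}$.
\end{prp}

In \cite{CDF} the hypothesis is \eqref{eq:cond}, and the factor
$1/(1-\theta)$ is replaced by $1+bD$, where $D=C_{m,p'}/(1-\theta)$.
Since $1/(1-\theta)=1+\frac{b-a}2D$, estimate \eqref{eq:main} implies
theirs.
\bigskip

The proof in \cite{CDF} follows the duality method (see
\cite{PS,Pie}). It estimates the solution of the rough dual problem
$\pa_tv+M\Delta v=f$ by a perturbation argument of Meyers type
\cite{Mey}; see also \cite{BDF} for the solvability of that problem.
The shortest later version that we know is due to Bouton, Desvillettes
and Dietert \cite[Appendix~A]{BDD25}. They treat Dirichlet conditions
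and $p$ near $2$, and perturb Duhamel's formula for $u$ itself. In
both proofs the difficulty sits in a quoted theorem, the maximal $L^p$
regularity of the heat equation, which \cite{CDF} takes from Lamberton
\cite{Lam}. Interpolation is then used to see that some $p>2$ is
admissible.

We keep Meyers' perturbation idea, and test \eqref{eq:u} only against
solutions of the constant coefficient problem \eqref{eq:back}. The
main simplification is that maximal regularity and interpolation are
both replaced by one computation. We smooth a solution of the heat
equation by $e^{r\Delta}$, write the usual $L^p$ energy estimate for
each $r$, and observe that it makes an explicit integral monotone in
$r$.

Differentiating convex integrals along a semigroup is a classical
device of Littlewood--Paley theory \cite{Ste} and of the Bellman
function method (see \cite{CD}). Recently, Egert, Giesselmann and
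Hoffmann \cite{EGH} obtained an explicit universal maximal regularity
bound for all real symmetric contraction semigroups, by an elementary
approach which avoids dilations and vector-valued harmonic analysis.
The existence of an elementary bound of the type \eqref{eq:C} is thus
due to them, in greater generality. We know that preprint only through
a summary of its results, and have not compared its proof or its
constant with ours. We do not use it.
\bigskip

The principal application in \cite{CDF} is to the reaction
$\mathcal A_1+\mathcal A_3\rightleftharpoons\mathcal A_2+\mathcal A_4$.
With $\ba=(a_1,\dots,a_4)$, system \eqref{eq:rd} then reads
\begin{equation}\label{eq:four}
  \pa_t a_i - d_i\,\Delta a_i = (-1)^i R(\ba), \qquad
  R(\ba):=a_1a_3-a_2a_4, \qquad \nabla a_i\cdot\nu|_{\pa\Omega}=0 .
\end{equation}
The four masses $\bar a_i+\bar a_j$, with $i$ odd and $j$ even, are
conserved. We assume that they are positive. This is equivalent to the
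existence, presupposed in \cite{CDF}, of a (unique) vector
$\ba_\infty$ of positive constants with the same masses and with
$R(\ba_\infty)=0$.

Smooth solutions for $N=2$ were obtained by Goudon and Vasseur
\cite{GV}. Uniform bounds and exponential convergence in $L^\infty$
are proved in \cite[Propositions~1.2 and~1.3]{CDF} when $N=2$ or the
$d_i$ are close to each other; see also \cite{Tan} for $N\le2$. After
the work of Kanel \cite{Kan} in $\R^N$, all dimensions were reached in
\cite{CGV,Sou,FMT20}, with large time results in \cite{FMT20,FMT21}. A
short proof of global existence for $N\le3$ is given in \cite{BDD26}.
The next result is therefore known. Our proof needs no bootstrap,
H\"older estimate or gradient interpolation, and is independent of
Proposition~\ref{prp:main}.

\begin{prp}\label{prp:four}
  Let $N\ge1$ and $d_1,\dots,d_4>0$. Let $a_{i0}\in L^\infty(\Omega)$
  be nonnegative initial data with positive conserved masses. Then
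  \eqref{eq:four} has a nonnegative solution in
  $L^\infty([0,+\infty[\times\Omega)$, classical for $t>0$, and there
  are $\kappa_1,\kappa_2>0$ such that
  \begin{equation}\label{eq:decay}
    \sum_{i=1}^4\|a_i(t)-a_{i\infty}\|_{L^\infty(\Omega)}
    \le \kappa_1\,e^{-\kappa_2t} \qquad\text{for all } t\ge0 .
  \end{equation}
  The $L^\infty$ bound is explicit in terms of $\Omega$, $N$, the
  $d_i$ and the $\|a_{i0}\|_{L^\infty(\Omega)}$. The constants
  $\kappa_1,\kappa_2$ are explicit in terms of these and of the
  conserved masses.
\end{prp}

\begin{rem}
  The masses are not listed among the parameters of $\kappa_2$ in
  \cite{CDF}, but some dependence on them is necessary. Take $d_i=1$,
  $a_{10}=a_{30}=\varphi$ and $a_{20}=a_{40}=0$. Then $q=a_1-a_2$
  solves $\pa_tq-\Delta q=-2(e^{t\Delta}\varphi)\,q$ with
  $q(0)=\varphi\ge0$. Integrating on $\Omega$ shows that
  $\kappa_2\le2\bar\varphi$, which can be arbitrarily small while
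  $\|\varphi\|_{L^\infty(\Omega)}=1$.
\end{rem}

Section~\ref{sec:linear} contains the whole proof of
Proposition~\ref{prp:main}, and Section~\ref{sec:four} that of
Proposition~\ref{prp:four}. We do not revisit the two further
applications of the duality estimate in
\cite[Propositions~1.4 and~1.5]{CDF}.

\section{The estimate for rough diffusion coefficients}
\label{sec:linear}

Let $P_r=e^{r\Delta}$ be the Neumann heat semigroup. Its kernel is
symmetric, nonnegative and of mass one, so that $P_r$ is a contraction
of every $L^q(\Omega)$. Moreover $P_rg\to\bar g$ in $L^2(\Omega)$ as
$r\to\infty$. The solution of \eqref{eq:back} is
\begin{equation}\label{eq:duhamel}
  v(t) = -\int_t^T P_{m(s-t)}f(s)\,ds .
\end{equation}
When $f\in L^2(\Omega_T)$, expansion in eigenfunctions shows that $v$
is an admissible test function in \eqref{eq:weak}. These are the only
facts about the heat equation that the proof requires.

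\begin{lem}\label{lem:reg}
  Estimate \eqref{eq:C} holds.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
  Take $g\in C_c^\infty(]0,T[\times\Omega)$ and let
  $w(t)=m\int_0^tP_{m(t-s)}\Delta g(s)\,ds$. For $r\ge0$, put
  $w_r=P_rw$ and $g_r=P_rg$. Then $w_r(t)$ has mean zero, and
  \begin{equation}\label{eq:w}
    \pa_t w_r = m\,\Delta(w_r+g_r), \qquad w_r(0)=0 .
  \end{equation}
  Both $w_r$ and $g_r$ are uniformly bounded, and are $C^1$ functions
  of $(r,t)$ with values in $H^2_\nu$. This justifies the computations
  below. Set
  \[
    I(r)=\iOT |w_r|^{p-2}|\nabla w_r|^2, \qquad
    J(r)=\iOT |w_r|^{p-2}|\nabla g_r|^2 .
  \]

  Step 1: Energy estimate in $t$. Multiplying \eqref{eq:w} by
  $|w_r|^{p-2}w_r$ and integrating on $\Omega_T$, we get
  \[
    \frac{1}{mp(p-1)}\iO|w_r(T)|^p + I
    = -\iOT|w_r|^{p-2}\,\nabla w_r\cdot\nabla g_r \le \sqrt{IJ} .
  \]
  Hence $I(r)\le J(r)$ for every $r\ge0$.
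  \medskip

  Step 2: Monotonicity in $r$. Consider the vector
  $z_r=(w_r,\sqrt{2p-3}\;g_r)$, which solves $\pa_rz_r=\Delta z_r$, and
  \[
    F(r)=\iOT\big(|z_r|^p-2\,|w_r|^p\big).
  \]
  The function $z\mapsto|z|^p$ is $C^2$ on $\R^2$, with Hessian at
  least $p|z|^{p-2}\,\mathrm{Id}$. Integrating by parts and using
  $|z_r|\ge|w_r|$, we obtain
  \begin{align*}
    F'(r) &\le -p\iOT|z_r|^{p-2}|\nabla z_r|^2 + 2p(p-1)\,I\\
    &\le -p\,\big(I+(2p-3)J\big)+2p(p-1)\,I
    \;=\; p\,(2p-3)\,(I-J)\;\le\;0 .
  \end{align*}
  As $r\to\infty$, the function $w_r$ stays bounded and tends to $0$
  in $L^2(\Omega_T)$. Thus $F(0)\ge F(r)\ge-2\|w_r\|_p^p\to0$. The
  inequality $F(0)\ge0$ gives
  \[
    4^{1/p}\,\|w\|_p^2 \le \big\|w^2+(2p-3)\,g^2\big\|_{p/2}
    \le \|w\|_p^2+(2p-3)\,\|g\|_p^2 .
  \]
  By convexity, $4^{-s}\le1-s$ on $[0,\frac12]$, so that
  $4^{1/p}-1\ge\frac1{p-1}$. Therefore
  \[
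    \|w\|_p\le\sqrt{(p-1)(2p-3)}\;\|g\|_p .
  \]

  Step 3: Transposition. Let $f\in L^{p'}(\Omega_T)$ and let $v$ be
  given by \eqref{eq:duhamel}. By Fubini's theorem and the symmetry of
  $P_r$,
  \[
    m\,\bigg|\iOT v\,\Delta g\bigg| = \bigg|\iOT wf\bigg|
    \le \sqrt{(p-1)(2p-3)}\;\|g\|_p\,\|f\|_{p'} .
  \]
  Since $g$ is an arbitrary test function, this is \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:main}]
  For $f\in L^2(\Omega_T)$, let $v$ be given by \eqref{eq:duhamel} and
  set $Kf=(m-M)\Delta v$. Since $|m-M|\le\frac{b-a}2$ and
  $C_{m,2}\le1/m$,
  \[
    \|Kf\|_{p'}\le\theta\,\|f\|_{p'}, \qquad
    \|Kf\|_2\le\frac{b-a}{b+a}\,\|f\|_2 .
  \]
  We have $\pa_tv+M\Delta v=f-Kf$. Also
  $\|v(0)\|_{L^{p'}(\Omega)}\le T^{1/p}\|f\|_{p'}$, by
  \eqref{eq:duhamel} and H\"older's inequality. Hence \eqref{eq:weak}
  yields
  \[
    \bigg|\iOT u\,(f-Kf)\bigg|
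    \le T^{1/p}\,\|u_0\|_{L^p(\Omega)}\,\|f\|_{p'} .
  \]
  Apply this to $f,Kf,K^2f,\dots$ and add. As $K^nf\to0$ in
  $L^2(\Omega_T)$, we find
  \[
    \bigg|\iOT uf\bigg|
    \le \frac{T^{1/p}}{1-\theta}\,\|u_0\|_{L^p(\Omega)}\,\|f\|_{p'} .
  \]
  This proves \eqref{eq:main}, because $L^2(\Omega_T)$ is dense in
  $L^{p'}(\Omega_T)$.

  Finally, \eqref{eq:C} and the arithmetic-geometric mean inequality
  give $\theta\le\frac{3p-4}{2}\,\frac{b-a}{b+a}$, which is less than
  $1$ when $p<2+\frac{4a}{3(b-a)}$.
\end{proof}

\begin{rem}\label{rem:L1}
  The products $v=\chi(t)e(x)$, with $\chi\in C^1([0,T])$, $\chi(T)=0$
  and $e$ a Neumann eigenfunction, span a dense set of test functions.
  Estimate \eqref{eq:main} remains true if $u\ge0$ is only in
  $L^1(\Omega_T)$ and satisfies \eqref{eq:weak} for these products.
  Indeed, the choice $e=1$ shows that $\iO u(t)$ is constant, so
  $P_\eps u$ is bounded for $\eps>0$, the kernel of $P_\eps$ being
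  bounded. By positivity, $P_\eps(Mu)=M_\eps P_\eps u$ with
  $a\le M_\eps\le b$. Thus $P_\eps u$ is a weak solution with
  coefficient $M_\eps$ and datum $P_\eps u_0$. Apply \eqref{eq:main}
  to it, let $\eps\to0$ and use Fatou's lemma.
\end{rem}

\section{The ``four species'' system}
\label{sec:four}

Here we use two more textbook properties of the Neumann semigroup, its
ultracontractivity \cite[Chapter~2]{Dav} and its analyticity in
$L^\infty$ \cite[Chapter~3]{Lun}: for all $s>0$,
\begin{align}
  \|P_sg\|_{L^\infty(\Omega)}
  &\le C_\Omega\,(1+s^{-N/2})\,\|g\|_{L^1(\Omega)},\label{eq:ultra}\\
  \|\Delta P_sg\|_{L^\infty(\Omega)}
  &\le C_\Omega\,(1+s^{-1})\,\|g\|_{L^\infty(\Omega)}.\label{eq:anal}
\end{align}

We work under the assumptions of Proposition~\ref{prp:four}. By the
standard local theory \cite[Section~1]{Pie}, system \eqref{eq:four}
has a nonnegative solution on a maximal interval $[0,T^*[$. It is
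bounded on $\Omega_T$ for $T<T^*$, continuous in time with values in
$L^2(\Omega)$, and classical for $t>0$. If it is bounded on
$[0,T^*[\times\Omega$, then $T^*=+\infty$.

By the strong maximum principle, $a_i>0$ on $\overline\Omega$ for
$t>0$. This includes the case of a vanishing datum: if, say,
$a_{10}\equiv0$, then $a_{20},a_{40}\not\equiv0$ and the source
$a_2a_4$ of $a_1$ is positive.

Let $\Phi(x)=x\log x-x+1$, which is nonnegative, convex, and
increasing for $x\ge1$. Put $d_-=\min_i d_i$, $d_+=\max_i d_i$, and
\[
  h=\sum_i\Phi(a_i), \qquad k=\sum_i d_i\,\Phi(a_i), \qquad
  \text{so that}\quad d_-h\le k\le d_+h .
\]
Multiplying \eqref{eq:four} by $\log a_i$ and summing gives the
entropy identity
\begin{equation}\label{eq:entropy}
  \pa_th-\Delta k=-\sigma, \qquad
  \sigma:=\sum_i d_i\frac{|\nabla a_i|^2}{a_i}
  +R(\ba)\log\frac{a_1a_3}{a_2a_4}\ \ge0 .
\end{equation}

\subsection{An \emph{a priori} estimate for the entropy density}

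We apply $(1-\Delta)^{-1}$ to \eqref{eq:entropy}. This device comes
from the comparison method of Fujie and Jiang \cite{FJ} for chemotaxis
models.

\begin{lem}\label{lem:avg}
  There is a constant $B$, depending only on $\Omega$, $N$, the $d_i$
  and the $\|a_{i0}\|_{L^\infty(\Omega)}$, such that
  $P_sh(t)\le B\,(1+1/s)$ for all $s>0$ and $0<t<T^*$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
  The operator $(1-\Delta)^{-1}=\int_0^\infty e^{-r}P_r\,dr$ preserves
  order, constants and integrals. By \eqref{eq:entropy}, the function
  $\psi=(1-\Delta)^{-1}h\ge0$ satisfies $\iO\psi(t)\le\iO h(0)$ and
  \[
    \pa_t\psi \le (1-\Delta)^{-1}k-k \le d_+\psi-d_-h
    = d_-\Delta\psi+(d_+-d_-)\,\psi .
  \]
  Hence $\psi(t)\le e^{(d_+-d_-)\tau}P_{d_-\tau}\psi(t-\tau)$ for
  $0\le\tau\le t$. If $t\le1$ we take $\tau=t$. If $t>1$ we take
  $\tau=1$ and use \eqref{eq:ultra}. In both cases
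  $\psi(t)\le C\|h(0)\|_{L^\infty(\Omega)}$, with $C$ depending only
  on $\Omega$, $N$ and $d_\pm$. It remains to apply \eqref{eq:anal} to
  $P_sh=P_s\psi-\Delta P_s\psi$.
\end{proof}

\subsection{Uniform in time bounds}

A peak of height $U$ needs a time of order $1/U$ to form. At that
scale, it forces an average of $h$ of order $U\log U$, whereas
Lemma~\ref{lem:avg} allows only $U$. The idea of beating the quadratic
scaling with the logarithm in the entropy is taken from Souplet
\cite{Sou}.

\begin{lem}\label{lem:bound}
  Let $A=\max\{1,\max_i\|a_{i0}\|_{L^\infty(\Omega)}\}$. Then
  $T^*=+\infty$, and
  \[
    a_i\le 2\max\big\{A,\ e^{1+2B(1+2/d_-)}\big\}
    \quad\text{on } [0,+\infty[\times\Omega .
  \]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
  Fix $T<T^*$ and let $U=\max_i\|a_i\|_{L^\infty(\Omega_T)}$. We may
  assume that $U>2A$. Since $|R(\ba)|\le U^2$, Duhamel's formula gives
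  \begin{equation}\label{eq:step}
    |a_i(t)-P_{d_is}\,a_i(t-s)|\le s\,U^2
    \qquad\text{for } 0\le s\le t\le T .
  \end{equation}
  In particular, $a_i(t)\le A+U/2<U$ for $t\le1/(2U)$. So
  $U=a_i(t,x)$ for some $i$, some $x\in\overline\Omega$ and some
  $t>s:=1/(2U)$. By \eqref{eq:step}, we have
  $[P_{d_is}\,a_i(t-s)](x)\ge U/2>1$. Jensen's inequality and
  Lemma~\ref{lem:avg} now give
  \[
    \frac U2\Big(\log\frac U2-1\Big)\le\Phi\Big(\frac U2\Big)
    \le [P_{d_is}\,h(t-s)](x)\le B\Big(1+\frac2{d_-}\Big)U .
  \]
  Dividing by $U$ yields the stated bound on $\Omega_T$. It does not
  depend on $T$, so $T^*=+\infty$.
\end{proof}

\subsection{Large time behaviour}

Once the solution is bounded, the entropy method of \cite{DF} reduces
to Poincar\'e's inequality.

\begin{proof}[Proof of Proposition \ref{prp:four}]
  Only \eqref{eq:decay} remains to be proved. Let $U$ be the bound of
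  Lemma~\ref{lem:bound}; note that $a_{i\infty}\le2A\le U$. Set
  $E=\sum_i\iO a_{i\infty}\Phi(a_i/a_{i\infty})$. From
  $\Phi''(x)=1/x$ and $\Phi(x)\le(x-1)^2$ we get
  \[
    \frac1{2U}\iO|\ba-\ba_\infty|^2\le E
    \le\frac1{\min_ia_{i\infty}}\iO|\ba-\ba_\infty|^2 .
  \]
  Since $\sum_i(-1)^i\log a_{i\infty}=0$, the difference $E-\iO h$ is
  constant in time. So, by \eqref{eq:entropy},
  \[
    -E'=\iO\sigma\ge\frac{d_-}{U}\iO|\nabla\ba|^2
    +\frac1{U^2}\iO R(\ba)^2 .
  \]

  The conservation laws give $\bar\ba=\ba_\infty+y\,(1,-1,1,-1)$ for
  some $y=y(t)\in\R$. Expanding, we find $R(\bar\ba)=\mu y$, where
  $\mu=\sum_ia_{i\infty}$. As $R$ is $2U$-Lipschitz on $[0,U]^4$,
  \[
    |\ba-\ba_\infty|\le|\ba-\bar\ba|+\frac2\mu|R(\bar\ba)|
    \le\Big(1+\frac{4U}\mu\Big)|\ba-\bar\ba|+\frac2\mu|R(\ba)| .
  \]
  The last three displays and Poincar\'e's inequality yield
  $E'\le-2\gamma E$ for an explicit $\gamma>0$. Hence
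  $\|\ba(t)-\ba_\infty\|_{L^1(\Omega)}\le Ce^{-\gamma t}$.

  Finally, \eqref{eq:step} and \eqref{eq:ultra} give, for
  $0<s\le1\le t$,
  \[
    \|a_i(t)-a_{i\infty}\|_{L^\infty(\Omega)}
    \le C's^{-N/2}e^{-\gamma t}+s\,U^2 .
  \]
  Choosing $s=e^{-\kappa_2t}$ with $\kappa_2=2\gamma/(N+2)$ proves
  \eqref{eq:decay} for $t\ge1$. For $t\le1$ it follows from
  Lemma~\ref{lem:bound}.
\end{proof}

\begin{thebibliography}{BDD26}

\bibitem[BDD25]{BDD25} H. Bouton, L. Desvillettes, H. Dietert,
  \textit{H\"older regularity of parabolic equations with Dirichlet
    boundary conditions and application to reaction-diffusion and
    reaction-cross-diffusion systems}, arXiv:2511.18872.

\bibitem[BDD26]{BDD26} H. Bouton, L. Desvillettes, H. Dietert,
  \textit{Simple proofs for the existence of smooth solutions to a
    reaction-diffusion system modeling reversible chemistry},
  arXiv:2605.23709.

\bibitem[BDF]{BDF} M. Breden, L. Desvillettes, K. Fellner,
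  \textit{Smoothness of moments of the solutions of discrete
    coagulation equations with diffusion}, Monatsh. Math.
  \textbf{183} (2017).

\bibitem[CDF]{CDF} J. A. Ca\~nizo, L. Desvillettes, K. Fellner,
  \textit{Improved duality estimates and applications to
    reaction-diffusion equations}, Comm. Partial Differential
  Equations \textbf{39} (2014), pp. 1185--1204. arXiv:1304.4040.

\bibitem[CGV]{CGV} M. C. Caputo, T. Goudon, A. Vasseur,
  \textit{Solutions of the 4-species quadratic reaction-diffusion
    system are bounded and $C^\infty$-smooth, in any space dimension},
  arXiv:1709.05694.

\bibitem[CD]{CD} A. Carbonaro, O. Dragi\v{c}evi\'c,
  \textit{Functional calculus for generators of symmetric contraction
    semigroups}, arXiv:1308.1338.

\bibitem[Dav]{Dav} E. B. Davies, Heat Kernels and Spectral Theory,
  Cambridge University Press, 1989.

\bibitem[DF]{DF} L. Desvillettes, K. Fellner, \textit{Entropy methods
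    for reaction-diffusion equations: slowly growing a-priori bounds},
  Rev. Mat. Iberoam. \textbf{24} (2008), pp. 407--431.

\bibitem[EGH]{EGH} M. Egert, J. Giesselmann, M. Hoffmann,
  \textit{Quantitative maximal $L^p$-regularity for generators of real
    contraction semigroups}, arXiv:2610.23357.

\bibitem[FMT20]{FMT20} K. Fellner, J. Morgan, B. Q. Tang,
  \textit{Global classical solutions to quadratic systems with mass
    control in arbitrary dimensions}, arXiv:1808.01315.

\bibitem[FMT21]{FMT21} K. Fellner, J. Morgan, B. Q. Tang,
  \textit{Uniform-in-time bounds for quadratic reaction-diffusion
    systems with mass dissipation in higher dimensions},
  arXiv:1906.06902.

\bibitem[FJ]{FJ} K. Fujie, J. Jiang, \textit{Comparison methods for a
    Keller--Segel-type model of pattern formations with
    density-suppressed motilities}, arXiv:2001.01288.

\bibitem[GV]{GV} T. Goudon, A. Vasseur, \textit{Regularity analysis
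    for systems of reaction-diffusion equations}, Ann. Sci. \'Ec.
  Norm. Sup\'er. (4) \textbf{43} (2010), pp. 117--142.

\bibitem[Kan]{Kan} J. I. Kanel, \textit{Solvability in the large of a
    system of reaction-diffusion equations with the balance
    condition}, Differential Equations \textbf{26} (1990),
  pp. 331--339.

\bibitem[Lam]{Lam} D. Lamberton, \textit{\'Equations d'\'evolution
    lin\'eaires associ\'ees \`a des semi-groupes de contractions dans
    les espaces $L^p$}, J. Funct. Anal. \textbf{72} (1987),
  pp. 252--262.

\bibitem[Lun]{Lun} A. Lunardi, Analytic Semigroups and Optimal
  Regularity in Parabolic Problems, Birkh\"auser, 1995.

\bibitem[Mey]{Mey} N. G. Meyers, \textit{An $L^p$-estimate for the
    gradient of solutions of second order elliptic divergence
    equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963),
  pp. 189--206.

\bibitem[Pie]{Pie} M. Pierre, \textit{Global existence in
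    reaction-diffusion systems with control of mass: a survey}, Milan
  J. Math. \textbf{78} (2010), pp. 417--455.

\bibitem[PS]{PS} M. Pierre, D. Schmitt, \textit{Blowup in
    reaction-diffusion systems with dissipation of mass}, SIAM Rev.
  \textbf{42} (2000), pp. 93--106.

\bibitem[Sou]{Sou} Ph. Souplet, \textit{Global existence for
    reaction-diffusion systems with dissipation of mass and quadratic
    growth}, arXiv:1804.05193.

\bibitem[Ste]{Ste} E. M. Stein, Topics in Harmonic Analysis Related to
  the Littlewood--Paley Theory, Princeton University Press, 1970.

\bibitem[Tan]{Tan} B. Q. Tang, \textit{Global classical solutions to
    reaction-diffusion systems in one and two dimensions},
  arXiv:1702.07003.

\end{thebibliography}
\end{document}
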